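# A short proof that bounded circuit treewidth equals bounded SDD width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bova and Szeider proved that a Boolean function of circuit treewidth $k$ has a canonical sentential decision diagram (SDD) of width triply exponential in $k$, and hence of size linear in the number of variables. Conversely, SDD width $w$ implies circuit treewidth $O(w)$. We give a short proof from the definitions, with slightly better bounds in both directions. It rests on two observations. First, an assignment on one side of a separator of $s$ gates is summarized by a table of $2^s-1$ bits. Second, two assignments that are interchangeable in a function remain interchangeable all the way down its canonical SDD.

## 1. The result and previous work

Write $\operatorname{ctw}(F)$ for the circuit treewidth of $F$ and $\operatorname{sdw}(F)$ for its SDD width. Both are defined in Section 2.

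**Theorem.** *Let $F$ be a Boolean function of $n\ge 2$ variables.*

**(a)** *If $\operatorname{ctw}(F)\le k$, then*
$$\operatorname{sdw}(F)\le f(k):=2^{2^{2^{k+2}}},$$
*and $F$ has a canonical SDD of size $O(f(k)\,n)$.*

**(b)** $\operatorname{ctw}(F)\le 2\operatorname{sdw}(F)+1$.

**Previous work.** This is the main theorem (Result 1) of Bova and Szeider [1]. Their bounds are
$$\operatorname{sdw}(F)\le 2^{2^{(k+2)2^{k+1}+1}+1}\qquad\text{and}\qquad \operatorname{ctw}(F)\le 3\operatorname{sdw}(F).$$
It extends Jha and Suciu's theorem on circuit pathwidth and OBDD width [2]. The relevant later work is as follows.

- Amarilli, Capelli, Monet and Senellart [3] use dynamic programming to compile circuits of treewidth $k$ into deterministic structured negation normal forms (NNFs) of width $2^{O(k)}$. Bollig and Farenholtz [4] obtain polynomial-size SDDs from such forms for $F$ and $\neg F$ over a common vtree. These results do not bound the width of the canonical SDD.
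- De Colnet, Ordyniak and Szeider [5] show that equivalences of this kind require *complete* diagrams, which skip no level. The diagrams constructed in [1], and used here, skip no vtree node.
- Capelli, Choi, Mengel, Muñoz and Van den Broeck [6, Theorem 15 and the preceding paragraph] announce that the intermediate parameter of [1], factor width, is at most $3^{k+2}$. This would remove one exponential from (a). Section 5 shows that, with the definitions of [1], no singly exponential bound on factor width holds.

**What is new.** The contribution is the proof in Section 3, which uses no outside result. It replaces the recurrence and induction by which [1] counts subfunctions with a count of the bits in one table. It also dispenses with the compilation of [1] through factorized implicants and rectangle covers: we bound the canonical SDD directly from its definition. Section 4 gives a detailed comparison. An appendix, independent of the rest, shortens the proof of the query lower bound in [1].

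**Borrowed ideas.** Counting subfunctions across a bag, with the gates of the bag treated as fresh inputs, comes from [1, 2]. Evaluating a separator gate by gate is the usual way to turn a circuit into a communication protocol [7]. The conclusion of Lemma 3 is implicit in the construction of [1]. Our point is that it needs no construction.

## 2. Definitions

**Circuits.** A circuit over a variable set $X$ is a directed acyclic graph with a designated output gate. Its sources are constants and variables, with one source for each variable. Its other gates are $\neg$-gates, and $\wedge$- and $\vee$-gates of unbounded fan-in.

A *tree decomposition* of a circuit assigns a set of gates, called a bag, to each node of a tree. The two ends of every wire must lie in a common bag, and the bags containing any given gate must form a nonempty connected subtree. The width is the largest bag size minus one. The *circuit treewidth* $\operatorname{ctw}(F)$ is the least width of a tree decomposition of a circuit computing $F$.

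A set $S$ of gates of a circuit $C$ *separates* $Y\subseteq X$ if no connected component of the undirected graph $C-S$ contains variables from both $Y$ and $X\setminus Y$.

**Subfunctions.** If $a$ assigns values to some of the variables of a function $G$, then $G_a$ is the resulting function of the other variables.

**Canonical SDDs** (Darwiche [8]). A *vtree* for $X$ is a rooted ordered full binary tree with leaf set $X$. Let $X_v$ be the set of leaves below a node $v$. Every node counts as being below itself.

Let $v$ have left child $l$ and right child $r$, and let $G$ be a function of $X_v$. The *subs* of $G$ are the distinct functions $G_c$ with $c\in\{0,1\}^{X_l}$. The *prime* of a sub $H$ is the function $P_H$ of $X_l$ that accepts $c$ exactly when $G_c=H$. Thus
$$G=\bigvee_{H\text{ a sub of }G}(P_H\wedge H).\tag{1}$$
This is the only expression $G=\bigvee_i P_i(X_l)\wedge H_i(X_r)$ in which the $H_i$ are distinct and the $P_i$ are satisfiable, mutually exclusive and exhaustive. Indeed, in any such expression $P_i(c)=1$ holds exactly when $G_c=H_i$.

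The *canonical SDD* of $F$ over a vtree $T$ results from applying (1) recursively. Explicitly, put $D_{\mathrm{root}}=\{F\}$. If $v$ has children $l$ and $r$, let $D_l$ be the set of all primes, and $D_r$ the set of all subs, of members of $D_v$.

- At an internal node $v$, each $G\in D_v$ is computed by one $\vee$-gate over binary $\wedge$-gates, as in (1). Let $E_v$ be the set of all $\wedge$-gates created at $v$.
- At a leaf $x$, each member of $D_x$ is one of $x,\neg x,0,1$.

The *width* is $\max_v|E_v|$, and $\operatorname{sdw}(F)$ is the least width over all vtrees for $X$. By the uniqueness of (1), this circuit is the $S_{F,T}$ of [1], and its width is that of [1, Definition 5]. All our bounds hold whether or not identical $\wedge$-gates at a node are merged.

## 3. The proof

The first lemma is the standard passage from a tree decomposition to a vtree.

**Lemma 1.** *If a circuit $C$ over $X$ has treewidth at most $k$, then there is a vtree for $X$ in which every $X_v$ is separated by a set of at most $k+1$ gates.*

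*Proof.* Take a rooted tree decomposition of width at most $k$. For each variable $x$, attach a new leaf, named $x$ and with bag $\{x\}$, to a node whose bag contains $x$. By duplicating bags, arrange that every node has at most two children.

Let $v$ be a node with bag $B$. The bags that meet a given component of $C-B$ form a connected subtree avoiding $v$, so either all or none of them are below $v$. Hence $B$ separates the set of new leaves below $v$.

Now delete the nodes with no new leaf below them, and suppress the nodes with one child. What remains is the required vtree. ∎

**Lemma 2 (one table).** *Let $C$ compute $F$. Suppose that a set $S$ of $s$ gates contains the output gate and separates $Y\subseteq X$. Then there are at most $2^{2^s-1}$ distinct subfunctions $F_a$ with $a\in\{0,1\}^Y$.*

*Proof.* Write an input as $(a,b)$, where $a$ assigns $Y$ and $b$ assigns $X\setminus Y$. Call a function *one-sided* if it is independent of $a$ or independent of $b$.

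List $S$ as $g_1,\dots,g_s$, following a topological order of $C$. For $z\in\{0,1\}^{i-1}$, let $h_i(a,b,z)$ be the value of $g_i$ when $g_1,\dots,g_{i-1}$ are replaced by the constants $z_1,\dots,z_{i-1}$.

After this replacement, every gate $u$ feeding $g_i$ computes a one-sided function of $(a,b,z)$. If $u\in S$, it is one of the constants. Otherwise $u$ lies in a component $K$ of $C-S$. Following wires backwards from $u$, we can leave $K$ only at a gate of $S$ that precedes $g_i$, and that gate is now a constant. So $u$ depends only on $z$ and the variables in $K$, which all lie on one side.

If $g_i$ is an $\wedge$- or $\vee$-gate, grouping its inputs by side gives
$$h_i(a,b,z)=\alpha_i(a,z)\circ_i\beta_i(b,z),\qquad \circ_i\in\{\wedge,\vee\}.\tag{2}$$
If $g_i$ is a $\neg$-gate or a source, then $h_i$ is itself one-sided, so (2) holds with $\circ_i=\wedge$ and one term equal to $1$.

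The *table* of $a$ lists the bits $\alpha_i(a,z)$ for all $i\le s$ and $z\in\{0,1\}^{i-1}$. It has $1+2+\dots+2^{s-1}=2^s-1$ entries. Replacing gates by their true values changes nothing. So, given the table of $a$ and any $b$, equation (2) yields the true values of $g_1,\dots,g_s$ one after another. One of these values is $F(a,b)$. Hence the table of $a$ determines $F_a$. ∎

**Lemma 3 (inheritance).** *Let $v$ be a node of any vtree, and let $a,a'\in\{0,1\}^{X_v}$ satisfy $F_a=F_{a'}$. Then $G(a)=G(a')$ for every $G\in D_v$.*

*Proof.* We show that $G_a=G_{a'}$ for all $G\in D_u$, as $u$ descends from the root to $v$. At the root this is the hypothesis, and at $v$ it is the conclusion. Suppose it holds at a node $u\neq v$ with children $l$ and $r$, and let $G\in D_u$.

If $v$ is below $r$, then every sub $G_c$ satisfies
$$(G_c)_a=(G_a)_c=(G_{a'})_c=(G_c)_{a'}.$$

If $v$ is below $l$, then $G_{(a,d)}=G_{(a',d)}$ for every assignment $d$ to $X_l\setminus X_v$. So every prime $P$ of $G$ has $P(a,d)=P(a',d)$ for all $d$. That is, $P_a=P_{a'}$. ∎

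**Proof of (a).** Take a circuit of treewidth at most $k$ for $F$, and the vtree given by Lemma 1. Add the output gate to each separator. By Lemma 2, for every node $v$ the assignments to $X_v$ give at most $N=2^{2^{k+2}-1}$ subfunctions of $F$.

By Lemma 3, a member of $D_v$ is specified by one bit for each of these subfunctions. So $|D_v|\le 2^N$.

An $\wedge$-gate at $v$ is specified by a member of $D_v$ and one of its primes. Writing $l$ for the left child of $v$, we get
$$|E_v|\le|D_v|\,|D_l|\le 2^{2N}=f(k).$$

Finally, a canonical SDD of width $w$ has at most $w(n-1)$ $\wedge$-gates. Every other gate is the output, a variable, or one of the two inputs of an $\wedge$-gate. So it has at most $3w(n-1)+n+1=O(wn)$ gates. ∎

**Proof of (b).** Take a canonical SDD of width $w=\operatorname{sdw}(F)\ge1$, over a vtree $T$. At each leaf $x$, include both gates $x$ and $\neg x$, and put $E_x=\{x,\neg x\}$. Compute any constants in $D_x$ as $x\wedge\neg x$ and $x\vee\neg x$. The circuit still computes $F$.

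Give each node $v$ of $T$ the bag $B_v=E_v\cup E_{\mathrm{parent}(v)}$, omitting the second set at the root. A gate of $E_v$ lies exactly in the bags of $v$ and its children. A wire between two gates of $\bigcup_v E_v$ starts at a literal $x$ or $\neg x$, and both its ends lie in $B_x$.

Every remaining gate $g$ represents a member of some $D_v$, and all its neighbours lie in $B_v$. Attach to $v$ a new leaf with bag $B_v\cup\{g\}$.

The result is a tree decomposition whose bags have size at most $w+\max(w,2)+1\le 2w+2$. ∎

This completes the proof of the Theorem.

## 4. Comparison with the original proof

Numbers in the middle column refer to the arXiv version of [1].

| Step | Bova and Szeider | Here |
|---|---|---|
| Vtree | Nice tree decomposition and dummy variables | Any decomposition, no extra variables |
| Counting subfunctions | Auxiliary gate sets $K(g)$ and $L(g)$, a product recurrence for every gate (Claim 1), and an induction to solve it (Lemma 1) | Count the bits of one table |
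| Bounding the SDD | A dichotomy for products of factors (Lemma 2), factorized implicants, two rectangle cover lemmas (3 and 5), a regrouping into sentential decisions, and a bottom-up construction with its correctness proof (Lemma 6) | Primes and subs inherit the identity $G_a=G_{a'}$ |
| Converse | By analogy with the proof for another circuit class (Proposition 2) | One explicit decomposition |

As in [1], the pathwidth bound of Jha and Suciu is a special case. Given a path decomposition of width $k$, order the variables by the first bag in which they occur. Every prefix of this order is separated by a bag, so Lemma 2 gives an OBDD of width at most $2^{2^{k+2}-1}$.

## 5. The subfunction count must be doubly exponential

The *factor width* of $F$ [1] is the minimum, over vtrees, of
$$\max_v\bigl|\{F_a: a\in\{0,1\}^{X_v}\}\bigr|.$$
Lemmas 1 and 2 bound it by $2^{2^{k+2}-1}$. We show that no choice of vtree makes it singly exponential in general. The function is a variant of indirect storage access, and the argument adapts its classical OBDD lower bound [9].

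**Proposition 4.** *For every $t\ge1$ there is a function of circuit treewidth at most $6t+2$ and factor width at least $2^{2^{t-1}}$.*

*Proof.* Take a $t$-bit selector $y$ and memory variables $x_j$ indexed by $j\in\{0,1\}^{2t}$. Since $2t\le 2^t$, we can fix $2^t$ disjoint blocks of $2t$ memory variables each, indexed by $i\in\{0,1\}^t$. Write $x_{(i,q)}$ for the $q$-th variable of block $i$. Let $F=x_p$, where $p$ is the content of block $y$. Then
$$p_q=\bigvee_i\bigl([y=i]\wedge x_{(i,q)}\bigr)\quad(1\le q\le 2t),\qquad F=\bigvee_j\bigl([p=j]\wedge x_j\bigr).$$
Implement each term by a single $\wedge$-gate, fed by one memory variable and by bits of $y$ or $p$ or their negations. Delete the bits of $y$ and $p$, their negations, and the output. This removes $6t+1$ gates and leaves a forest of stars centred at the memory variables. So the treewidth is at most $6t+2$.

In any vtree, even one with additional variables, take a lowest node $v$ with at least $2^{t-1}$ memory variables below it. It has fewer than $2^t$ of them, so some block $i$ is disjoint from $X_v$.

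Consider the assignments to the variables of $F$ in $X_v$ that are consistent with $y=i$. There are at least $2^{2^{t-1}}$ of them, and any two differ at some memory variable $x_j$. Extend the two in the same way, so that $y=i$ and block $i$ contains $j$. Then $F$ takes different values on them. So all these assignments give distinct subfunctions. ∎

For $t=8$, the treewidth is at most $50$ and the factor width is at least $2^{128}>3^{52}$. So $3^{k+2}$ is not an upper bound on factor width. Proposition 4 concerns only this intermediate parameter. We do not claim that the triple exponential in (a) is optimal.

## Appendix. The lower bound for queries with inversions

The second part of [1] proves a lower bound for query lineages (Theorem 5 there). Its proof can be shortened too.

Take variables $x_l$, $y_m$ and $z^i_{lm}$, for $1\le l,m\le n$ and $1\le i\le k$. Write $z^0_{lm}=x_l$ and $z^{k+1}_{lm}=y_m$, and put
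$$H^i=\bigvee_{l,m}\bigl(z^i_{lm}\wedge z^{i+1}_{lm}\bigr)\qquad(0\le i\le k).$$
We use the same three published facts as [1].

1. A ranked union of conjunctive queries, with or without inequalities, that has an inversion of length $k\geq1$ has, for every $n$, a lineage on $O(n^2)$ variables with all of $H^0,\dots,H^k$ as subfunctions [2, Theorem 3.9; 10, Proposition 7].
2. If a deterministic NNF of size $s$, structured by a vtree, computes $F$, then for every vtree node $v$ the models of $F$ split into at most $s$ disjoint rectangles over $(X_v,X\setminus X_v)$ [11]. Hence the communication matrix of $F$ for this partition has real rank at most $s$.
3. The $2^t\times 2^t$ set disjointness matrix has full rank [7]. Hence its complement, the matrix of $\bigvee_{j\le t}(u_j\wedge u'_j)$ for the partition $(u,u')$, has rank at least $2^t-1$.

By fact 1, the bound $2^{\Omega(n/k)}$ of [1] follows from the next statement.

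**Proposition 5.** *If $n\ge2$ and $F$ has all of $H^0,\dots,H^k$ as subfunctions, then every deterministic structured NNF for $F$ has size at least $2^{n/(3k+3)}-1$.*

*Proof.* Take a lowest vtree node $v$ with more than $2n/3$ of the variables $x_l,y_m$ below it. It has at most $4n/3$ of them. By symmetry, assume that $X_v$ contains at least as many $x$'s as $y$'s. Then at least $n/3$ of the $x$'s lie in $X_v$, and at least $n/3$ of the $y$'s lie outside it. Match them into at least $n/3$ disjoint pairs $(x_l,y_m)$.

For each pair, the sequence $z^0_{lm},\dots,z^{k+1}_{lm}$ starts in $X_v$ and ends outside it. So there is an $i$ such that $t\ge n/(3k+3)$ of the pairs have $z^i_{lm}\in X_v$ and $z^{i+1}_{lm}\notin X_v$.

Restrict $F$ to $H^i$, and set all variables other than these $2t$ to $0$. What remains is $\bigvee_{j\le t}(u_j\wedge u'_j)$, with every $u_j$ in $X_v$ and every $u'_j$ outside. Its matrix is a submatrix of the matrix of $F$, so facts 2 and 3 give $s\ge 2^t-1$. ∎
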